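\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}

\begin{document}

\title[Minimizers of fractional Orlicz energies]{Boundedness and continuity of minimizers of fractional Orlicz energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 35B65, 49N60, 46E30, 46E35}
\keywords{Fractional Orlicz--Sobolev spaces; local minimizers; H\"older continuity; non-doubling Young functions; linear growth}

\begin{abstract}
Local minimizers of the fractional energy of order $s\in(0,1)$ built on an arbitrary Young function $A$ are shown to be locally bounded. Under a mild condition at infinity, they are all continuous if and only if $A$ is not a linear function. In that case they are locally H\"older continuous with exponent $s$, the best possible in this generality. No growth, doubling, smoothness or strict convexity assumption is made on $A$, and bounded forcing terms are allowed. The H\"older estimate is explicit in $A$. It yields a necessary and sufficient condition for the Liouville property and, for $C^2$ integrands with $A''>0$, the H\"older continuity of the gradient, whatever the growth of $A$.
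\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A number $s\in(0,1)$ and a Young function $A$ determine the energy
\begin{equation}\label{energy}
\int_{\rn}\int_{\rn}A\left(\frac{|u(x)-u(y)|}{|x-y|^s}\right)\frac{dx\,dy}{|x-y|^n}
\end{equation}
of a measurable function $u:\rn\to\R$, where $n\ge1$. This is the modular of the fractional Orlicz--Sobolev spaces introduced in \cite{FS1}. A main reason for studying these spaces is that they are the natural setting for the minimization of \eqref{energy}, and for the associated equation
\begin{equation}\label{equation}
2\,{\rm p.v.}\int_{\rn}a\left(\frac{u(x)-u(y)}{|x-y|^s}\right)\frac{dy}{|x-y|^{n+s}}=f(x).
\end{equation}
Here $a$ is the derivative of $A$, extended as an odd function.

The theory of the spaces is available for all Young functions. Alberico, Cianchi, Pick and Slav\'ikov\'a found their optimal embeddings in \cite{ACPS1,ACPS2}. In particular, they proved in \cite{ACPS2} that, under a necessary condition on $A$ near zero, the functions of the space that decay at infinity are all bounded and continuous if and only if
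\begin{equation}\label{supercrit}
\int^\infty\left(\frac t{A(t)}\right)^{\frac s{n-s}}dt<\infty .
\end{equation}
The existence of minimizers does not require growth conditions either \cite{FS2}.

The regularity theory of minimizers is much less general. For $A(t)=t^p$ with $p>1$, H\"older continuity goes back to \cite{Kas,DKP,Coz}, and higher regularity is the subject of \cite{BLS,BT,GJS}, among others. For non-power functions, H\"older continuity with some small exponent was proved in \cite{FSV,BKO,CKW}, and recently for more general kernels in \cite{Sch}. All these results on Orlicz growth assume at least that
\begin{equation}\label{pq}
1<p\le \frac{t\,a(t)}{A(t)}\le q<\infty\quad\text{for $t>0$,}
\end{equation}
and their estimates depend on $p$ and $q$. Condition \eqref{pq} excludes exponential growth, nearly linear growth such as $t\log(1+t)$, linear growth such as $\sqrt{1+t^2}-1$, and all functions whose derivative stays constant on long intervals. For first-order integrals, such integrands have been studied for a long time under structure conditions on $A''$; see for instance \cite{BDM,Mar}, and \cite{MNP} for recent work on boundedness without doubling.

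In this paper we determine what replaces \eqref{supercrit} when arbitrary functions are replaced by minimizers. Boundedness requires no condition at all. For continuity, the necessary and sufficient condition is that
\begin{equation}\label{nonlinear}
A\ \text{ is not of the form $A(t)=ct$.}
\end{equation}
When \eqref{nonlinear} holds, the quotient $|u(x)-u(y)|/|x-y|^s$ that appears in the energy is locally bounded. This is the fractional counterpart of a local gradient bound. If $A$ is superlinear, the constant in the estimate depends only on $n$ and $s$. To our knowledge, no interior continuity result was known in the subcritical range without some form of \eqref{pq}.

The case of linear growth may be the least expected. With a bounded forcing term, minimizers of the one-dimensional length functional can jump. Minimizers of \eqref{energy} cannot, even if $A$ is made of just two affine pieces. The reason is that the difference quotients of a steep profile cross any given level $\tau>0$ at some small distance, and the measure $dx\,dy/|x-y|^n$ gives the same weight to all scales. Thus an increase of $a$ at a single positive level is felt by every steep profile. The resulting bound is exponential, as are the gradient estimates of \cite{BDM} for minimal graphs. An estimate for nonlocal minimal graphs, whose energy has a different scaling, is proved in \cite{CabCoz}.

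The continuity proof uses the doubling of variables of Ishii and Lions \cite{IL}, which was adapted to nonlocal equations in \cite{BCI} and to the fractional $p$-Laplacian in \cite{BT}. In its usual form this method needs a lower bound for $a'$ to produce a gain, and an upper bound for $a'$ to control the localization errors. Neither is available here. Instead, we write $a$ as a superposition of step functions, and prove one geometric inequality for each step, which does not involve $A$. At the two contact points the gradients are first matched by a rotation and a dilation, which are symmetries of every step. The remaining error is removed by a small transport of the measure $dz/|z|^{n+s}$. Transport of L\'evy measures was used for comparison principles in \cite{GMS}. The boundedness proof is a De Giorgi iteration above the barrier $(1-|x|)^{-n}$, which is borrowed from \cite{CS}, with a weight adapted to $A$.

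The continuity argument relies on the exact form of the kernel in \eqref{energy}. It does not cover the measurable kernels that are allowed under \eqref{pq} in \cite{BKO,CKW,Sch}, and its constants are not uniform as $s\to1$.

\section{Background}\label{back}

\subsection{Young functions}
A \emph{Young function} is a convex, left-continuous function $A:[0,\infty)\to[0,\infty]$ with $A(0)=0$, which is not identically $0$ or $\infty$ in $(0,\infty)$. By convexity,
\begin{equation}\label{convex}
A(kt)\ge kA(t)\quad\text{and}\quad A(t+t')\ge A(t)+A(t')\qquad\text{for $k\ge1$ and $t,t'\ge0$.}
\end{equation}
Suppose that $A$ is finite-valued. There are $t_*,a_*>0$ such that
\begin{equation}\label{astar}
A(t)\ge a_*t\quad\text{for $t\ge t_*$.}
\end{equation}
We denote by $a$ the left derivative of $A$, with $a(0)=0$, and extend $A$ and $a$ to $\R$ as an even and an odd function. Then $A(t')\ge A(t)+a(t)(t'-t)$ for all $t,t'\in\R$. There is a nonnegative Radon measure $m$ on $[0,\infty)$ such that
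\begin{equation}\label{m}
a(t)=m([0,t))\quad\text{for $t\ge0$.}
\end{equation}
Condition \eqref{nonlinear} means that $a(t_0)<a(t_1)$ for some $0<t_0<t_1$.

\subsection{Energies and minimizers}
Throughout, $s\in(0,1)$, $\Omega\subset\rn$ is open, $B_R(x)$ is an open ball, and $B_R=B_R(0)$. We write
$$
D^su(x,y)=\frac{u(x)-u(y)}{|x-y|^s},\qquad d\sigma=\frac{dx\,dy}{|x-y|^n},\qquad d\nu=\frac{dz}{|z|^{n+s}},
$$
and $[u]_{s,E}=\sup\{|D^su(x,y)|:x,y\in E,\ x\neq y\}$. Given a ball $B$, let $Q(B)$ be the set of pairs $(x,y)$ with at least one point in $B$, and set
$$
J_A(u;B)=\iint_{Q(B)}A(|D^su|)\,d\sigma .
$$
If $J_A(u;B)<\infty$, then $u\in L^1(B)$, by Fubini's theorem and \eqref{astar}. If in addition $A(t)=\infty$ for some $t$, then $|D^su|\le t$ a.e.\ in $Q(B)$. In that case all questions of boundedness and continuity are trivial.

Let $\Lambda\ge0$. A measurable function $u:\rn\to\R$ is a \emph{$\Lambda$-minimizer} of $J_A$ in $\Omega$ if, for every ball $B\Subset\Omega$, one has $J_A(u;B)<\infty$ and
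\begin{equation}\label{min}
J_A(u;B)\le J_A(v;B)+\Lambda\int_B|u-v|\,dx
\end{equation}
for every measurable $v$ that agrees with $u$ outside $B$. A \emph{local minimizer} is a $0$-minimizer. The variational solutions of \eqref{equation} with $f\in L^\infty(\Omega)$, namely the minimizers of $J_A(v;B)-\int_Bfv\,dx$, are $\Lambda$-minimizers with $\Lambda=\|f\|_{L^\infty(\Omega)}$. If $|u|\le M$ in $\rn$, it suffices to check \eqref{min} for $|v|\le M$, since truncation decreases both terms on its right-hand side.

If $u$ is a $\Lambda$-minimizer of $J_A$, a change of variables shows that, for $R,L>0$,
\begin{equation}\label{scaling}
\frac{u(x_0+R\,\cdot)}{LR^s}\ \text{ is a $\Lambda R^s$-minimizer of $J_{\widehat A}$, where }\ \widehat A(t)=\frac{A(Lt)}L ,
\end{equation}
in the rescaled domain.

As usual in nonlocal problems, continuity will be proved under a condition at infinity. For finite-valued $A$, we require that
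\begin{equation}\label{tail}
\int_{|y|>R}a\left(\lambda\frac{|u(y)|}{|y|^s}\right)\frac{dy}{|y|^{n+s}}<\infty\quad\text{for some $\lambda>1$ and $R>0$.}
\end{equation}
This property is preserved by \eqref{scaling}. It holds whenever $|u(y)|\le C|y|^s$ for large $|y|$. If $A(2t)\le CA(t)$ for large $t$, then it follows from the finiteness of $J_A(u;B)$ for one ball $B$, because $a(\lambda t)\le C(1+A(t/2))$ in that case. If $A$ is not finite-valued, no condition is needed.

\section{Main results}\label{main}

The first result holds for all Young functions, linear ones included, and does not need \eqref{tail}.

\begin{theorem}{\rm{\bf[Local boundedness]}}\label{T:bounded}
Let $A$ be a Young function. Every $\Lambda$-minimizer $u$ of $J_A$ in $\Omega$ belongs to $L^\infty_{\rm loc}(\Omega)$. If $A$ is finite-valued and $B_1\Subset\Omega$, then
\begin{equation}\label{sup}
|u(x)|\le C\,\frac{1+\|u\|_{L^1(B_1)}+J_A(u;B_1)}{(1-|x|)^n}\quad\text{for a.e.\ $x\in B_1$,}
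\end{equation}
where $C$ depends only on $n$, $s$, $A$ and $\Lambda$.
\end{theorem}

The central result of the paper is the following characterization. Continuity is understood up to a modification on a null set.

\begin{theorem}{\rm{\bf[Continuity of minimizers]}}\label{T:cont}
Let $A$ be a Young function. The following statements are equivalent:

\smallskip\noindent
{\rm(i)} $A$ is not linear;

\smallskip\noindent
{\rm(ii)} for every $\Omega$ and $\Lambda$, every $\Lambda$-minimizer of $J_A$ in $\Omega$ satisfying \eqref{tail} belongs to $C^{0,s}_{\rm loc}(\Omega)$;

\smallskip\noindent
{\rm(iii)} every bounded local minimizer of $J_A$ in $\rn$ is continuous.
\end{theorem}

It rests on an estimate that involves only a few values of $a$.

\begin{theorem}{\rm{\bf[H\"older estimate]}}\label{T:estimate}
Let $A$ be a finite-valued Young function. Let $u$ be a $\Lambda$-minimizer of $J_A$ in $B_{2R}(x_0)$, with $|u|\le M$ in $\rn$ for some $M>0$, and set $L=M/R^s$. If $0<t_0<t_1$ and $a(t_0)<a(t_1)$, then
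\begin{equation}\label{estimate}
[u]_{s,B_{R/2}(x_0)}\le(L+t_1)\exp\big(C\,\Gamma^{\frac1{1-s}}\big),\quad\text{where}\quad
\Gamma=1+\frac L{t_0}\cdot\frac{a(t_1)+\Lambda R^s}{a(t_1)-a(t_0)} .
\end{equation}
In particular, if $A(t)/t\to\infty$ as $t\to\infty$, then
\begin{equation}\label{universal}
[u]_{s,B_{R/2}(x_0)}\le C\inf\{t>0:\ a(t)>2a(L)+\Lambda R^s\}.
\end{equation}
The constants $C$ depend only on $n$ and $s$.
\end{theorem}

\begin{remark}\label{R:sharp}
The exponent $s$ cannot be improved. If $A(t)=(t-1)_+$, every function with $[u]_{s,\rn}\le1$ has zero energy and is a local minimizer. Strict convexity does not help if forcing terms are allowed. Indeed, let $\gamma\in(s,1]$, let $u\in C^{0,\gamma}(\rn)$ be bounded, and assume that $a(t)=O(t^{k})$ as $t\to0^+$ for some $k>s/(\gamma-s)$. Then the integral in \eqref{equation} converges absolutely and is bounded, so that $u$ is a $\Lambda$-minimizer by convexity. This applies to $A(t)=t^p$ with $p>\gamma/(\gamma-s)$. If $A(t)=e^{-1/t}$ near zero, it applies to all $\gamma>s$ at once.
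\end{remark}

\begin{example}
Let $u$ be a local minimizer in $B_2$ with $|u|\le M$ in $\rn$. If $a$ is convex on $[0,\infty)$ and positive on $(0,\infty)$, as for $A(t)=e^{t^2}-1$ or any power $t^p$ with $p\geq 2$, then \eqref{universal} gives $[u]_{s,B_{1/2}}\le CM$. If $A(t)=t\log(1+t)$, it gives $[u]_{s,B_{1/2}}\le C(1+M)^2$. If $A(t)=\sqrt{1+t^2}-1$, then \eqref{estimate} gives $[u]_{s,B_{1/2}}\le\exp\big(C(1+M)^{1/(1-s)}\big)$. In all three cases $C$ depends only on $n$ and $s$.
\end{example}

We give two consequences. The first shows that the behaviour of $A$ near zero decides the Liouville property.

\begin{theorem}{\rm{\bf[Liouville property]}}\label{T:liouville}
Let $A$ be a finite-valued Young function. All bounded local minimizers of $J_A$ in $\rn$ are constant if and only if there is no $\delta>0$ such that $A$ is linear (possibly zero) on $[0,\delta]$.
\end{theorem}

The second gives the gradient regularity that is known for uniformly convex nonlocal energies with quadratic growth (see \cite{CCV}), with no assumption on $A''$ at infinity.

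\begin{theorem}{\rm{\bf[Continuity of the gradient]}}\label{T:gradient}
Let $A\in C^2([0,\infty))$ be a Young function with $A'(0)=0$ and $A''>0$ on $[0,\infty)$. Let $u\in L^\infty(\rn)$ be a local minimizer of $J_A$ in $\Omega$. For every open set $\Omega'\Subset\Omega$ there is $\gamma>0$ such that $u\in C^{1,\gamma}_{\rm loc}(\Omega')$.
\end{theorem}

\section{Boundedness of minimizers}\label{S:bounded}

Without a doubling condition, constants cannot be moved out of the argument of $A$. We therefore use no cut-off functions, and compare $u$ with multiples of a fixed barrier.

\begin{proof}[Proof of Theorem \ref{T:bounded}]
We may assume that $A$ is finite-valued. By \eqref{scaling}, and since $-u$ is also a $\Lambda$-minimizer, it suffices to prove \eqref{sup} with $u$ in place of $|u|$. Constants in this proof depend only on $n,s,A,\Lambda$.

Let $H=1+\|u\|_{L^1(B_1)}+J_A(u;B_1)$ and $K=NH$, where $N\ge t_*$ is a large constant to be chosen. For $x\in B_1$ define
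$$
d=d(x)=1-|x|,\qquad \phi(x)=Kd^{-n},\qquad \Theta(x)=A\big(C_0\,\phi(x)\,d^{-s}\big),\qquad C_0=n2^{n+2},
$$
and let $\phi=\infty$ outside $B_1$. By \eqref{astar}, $\Theta\ge a_*\phi$. For $k\in[1,2]$ set
$$
E_k=\{u>k\phi\},\qquad Y_k=\int_{E_k}\Theta\,dx,\qquad y_k=\frac{Y_k}{a_*K}.
$$
We have to show that $y_2=0$ if $N$ is large.

\smallskip\noindent
\emph{Step 1: two consequences of finite energy.} Fix $x\in B_1$. The set $\{y\in B_1:u(y)>\phi(x)/2\}$ has measure at most $2d^n/N$. Let $\gamma_0=(4/(N|B_1|))^{1/n}$, and take $N$ so large that $\gamma_0\le1/4$ and $2C_0\gamma_0^s\le1$. Then $u\le\phi(x)/2$ on at least half of any ball in $B_1$ of radius at least $\gamma_0d$.

If $x\in E_1$, it follows that $D^su(x,y)\ge C_0\phi(x)d^{-s}$ for $y$ in half of $B_{\gamma_0d}(x)$. Therefore $\Theta(x)\le C\int A(D^su(x,y))|x-y|^{-n}dy$. Integration over $E_1$ gives $Y_1\le CH$, that is,
\begin{equation}\label{start}
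y_1\le C/N .
\end{equation}

Next, let $|y-x|\ge d/2$. The ball of radius $d/4$ centred at $x+\frac d4\frac{y-x}{|y-x|}$ lies in $B_1$, and its points $x'$ satisfy $|x'-y|\le|x-y|$. On half of it we have $u(x')\le\phi(x)$, and hence
$$
A\left(\frac{(u(y)-\phi(x))_+}{|x-y|^s}\right)\frac1{|x-y|^n}\le\frac{A(D^su(x',y))}{|x'-y|^n}.
$$
Averaging in $x'$ and integrating in $y$, we obtain for large $N$
\begin{equation}\label{far}
\int_{|y-x|\ge d/2}A\left(\frac{(u(y)-\phi(x))_+}{|x-y|^s}\right)\frac{dy}{|x-y|^n}\le\frac{CH}{d^n}\le\Theta(x).
\end{equation}

\smallskip\noindent
\emph{Step 2: an energy inequality.} Fix $k\in[1,2]$. Let $v=\min\{u,k\phi\}$ and $w=u-v$. We claim that
\begin{equation}\label{cacc}
\iint A(\tfrac12D^sw)\,d\sigma\le CY_k+\Lambda\int w\,dx .
\end{equation}
If $t,g\ge0$ and $b\ge-g$, then
\begin{equation}\label{alg}
A(b)+A(t/2)\le A(b+t)+2A(g).
\end{equation}
For $b\ge0$ this follows from \eqref{convex}. For $b<0$, use $A(b)\le A(g)$ and $2A(t/2)\le A(b+t)+A(-b)$.

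Suppose that $w(x)>w(y)$. Then $x\in E_k$ and $v(x)=k\phi(x)$. Thus \eqref{alg} applies with $b=D^sv(x,y)$, $t=D^sw(x,y)$ and
$$
g=g(x,y)=\frac{(v(y)-k\phi(x))_+}{|x-y|^s}.
$$
By symmetry in $x$ and $y$,
$$
J_A(v;B_1)+\iint A(\tfrac12D^sw)\,d\sigma\le J_A(u;B_1)+4\int_{E_k}\int_{\rn}A(g)\frac{dy}{|x-y|^n}\,dx .
$$
If $|y-x|<d/2$, then $v(y)-k\phi(x)\le k(\phi(y)-\phi(x))\le C_0\phi(x)|x-y|/d$. By \eqref{convex}, this gives $A(g)\le(|x-y|/d)^{1-s}\Theta(x)$. The remaining points $y$ are covered by \eqref{far}. So the last term is at most $CY_k$, which is finite by \eqref{start}. In particular $J_A(v;B_1)<\infty$, and \eqref{cacc} follows from \eqref{min}.

\smallskip\noindent
\emph{Step 3: iteration.} We may assume that $y_k>0$. Set $\gamma=2(2y_k/|B_1|)^{1/n}$, which is as small as we please by \eqref{start}. Since $\Theta\ge a_*K(2d)^{-n}$ on $B_{d/2}(x)$, we have
$$
|E_k\cap B_{d/2}(x)|\le(2d)^ny_k=\tfrac12|B_{\gamma d}| .
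$$
Thus $w$ vanishes on half of $B_{\gamma d}(x)$, and \eqref{cacc} yields
$$
I:=\int_{E_k}A\left(\frac{w}{2\gamma^sd^s}\right)dx\le CY_k+C\int w\,dx<\infty .
$$
Distinguishing between $w\le\phi$ and $w>\phi\ge t_*$, we deduce from \eqref{astar} that $a_*\int w\,dx\le Y_k+2\gamma^sI$. Hence $I\le CY_k$ if $N$ is large.

Let $k<k'\le2$. On $E_{k'}$ we have $w\ge(k'-k)\phi$. If $k'-k\ge2C_0\gamma^s$, then \eqref{convex} gives $I\ge(k'-k)Y_{k'}/(2C_0\gamma^s)$, whence
$$
y_{k'}\le\frac C{k'-k}\,y_k^{1+\frac sn}.
$$
If $k'-k<2C_0\gamma^s$, the same inequality holds because $y_{k'}\le y_k$. Apply it along the levels $k_j=2-2^{-j}$. If $y_1$ is small enough, induction gives $y_{k_j}\le2^{-jn/s}y_1$. By \eqref{start}, this is the case for large $N$, and then $y_2=0$.
\end{proof}

Local boundedness allows us to pass to globally bounded functions, at the price of increasing $\Lambda$.

\begin{lemma}\label{L:trunc}
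Let $A$ be finite-valued, and let $u$ be a $\Lambda$-minimizer in $\Omega\Supset B_2$ satisfying \eqref{tail}. Set $M=1+\|u\|_{L^\infty(B_2)}$ and $\tilde u=\max\{-M,\min\{u,M\}\}$. Then $\tilde u$ is a $\Lambda'$-minimizer in $B_1$ for some $\Lambda'$.
\end{lemma}

\begin{proof}
We first show that
$$
\mathcal T=\sup_{x\in B_1}\int_{|y|\ge2}a\left(\frac{M+|u(y)|}{|x-y|^s}\right)\frac{dy}{|x-y|^{n+s}}<\infty .
$$
Choose a large $R$, and then a large $M'$. The points where $|u(y)|\le M'$ contribute at most $Ca(M+M')$. If $|u(y)|>M'$ and $|y|>R$, the argument of $a$ is at most $\lambda|u(y)|/|y|^s$, and \eqref{tail} applies.

Suppose that $|u(y)|>M'$ and $2\le|y|\le R$. All points $x'\in B_{1/4}(\frac{3y}{2|y|})\subset B_2$ satisfy $|x'-y|\le|x-y|-\frac14$. Since $|x-y|\le R+1$ and $M'$ is large, for a.e.\ such $x'$ we have
$$
\frac{M+1+|u(y)|}{|x-y|^s}\le\frac{|u(y)|-M}{|x'-y|^s}\le|D^su(x',y)| .
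$$
As $a(t)t'\le A(t+t')$ for $t,t'\ge0$, the integrand in $\mathcal T$ is at most $A(D^su(x',y))|x'-y|^{-n}$. After averaging in $x'$, we see that these points $y$ contribute at most $CJ_A(u;B_2)$.

Now let $B\Subset B_1$, and let $\tilde v$ agree with $\tilde u$ outside $B$, with $|\tilde v|\le M$. Define $v=\tilde v$ in $B$ and $v=u$ elsewhere. In $B_2$ we have $u=\tilde u$ and $v=\tilde v$ a.e. For $x\in B$ and $y\notin B_2$,
$$
|A(D^sv)-A(D^su)|+|A(D^s\tilde v)-A(D^s\tilde u)|\le2a\left(\frac{M+|u(y)|}{|x-y|^s}\right)\frac{|\tilde v(x)-\tilde u(x)|}{|x-y|^s}.
$$
Since $J_A(\tilde u;B)\le J_A(u;B)<\infty$, the conclusion follows from \eqref{min}, with $\Lambda'=\Lambda+4\mathcal T$.
\end{proof}

\section{Approximation by continuous minimizers}\label{S:approx}

We call a Young function \emph{regular} if it belongs to $C^1([0,\infty))$ and vanishes near zero. In this section we reduce matters to continuous minimizers of regular energies, and derive a pointwise inequality for them. As in the modular approximation theorem of \cite{ACPS2}, Jensen's inequality takes the place of the doubling condition. A penalization is needed because minimizers may not be unique.

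\begin{lemma}\label{L:approx}
Let $A$ be finite-valued, let $u$ be a $\Lambda$-minimizer of $J_A$ in $B_2$ with $|u|\le1$, and let $\Lambda_1>\Lambda$. There exist regular Young functions $A_j$, with $A_j'\to a$ pointwise, and $\Lambda_1$-minimizers $v_j$ of $J_{A_j}$ in $B_1$, such that $v_j$ is continuous in $B_1$, $|v_j|\le1$ in $\rn$, and $v_j\to u$ weakly$^*$ in $L^\infty(\rn)$.
\end{lemma}

\begin{proof}
For $j\ge2$, let $u_j$ be the convolution of $u$ with a standard mollifier supported in $B_{1/j}$. By Jensen's inequality,
$$
J_A(u_j;B_1)\le J_A(u;B_{1+1/j})\to J_A(u;B_1).
$$
Fix $p>n/s$. Since $u_j$ is bounded and Lipschitz continuous, there is $\varepsilon_j\in(0,1/j)$ such that $\varepsilon_j\iint_{Q(B_1)}|D^su_j|^pd\sigma\le1/j$. Define
$$
A_j(t)=j\int_{1/j}^{2/j}A\big((t-h)_+\big)\,dh+\varepsilon_j(t-1/j)_+^p\quad\text{for $t\ge0$.}
$$
This is a regular Young function, and $A_j'\to a$ pointwise because $a$ is left-continuous. Moreover, $A((t-2/j)_+)\le A_j(t)\le A(t)+\varepsilon_jt^p$.

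Let $v_j$ minimize $J_{A_j}(v;B_1)+\Lambda_1\|v-u_j\|_{L^1(B_1)}$ among the functions with $|v|\le1$ that agree with $u_j$ outside $B_1$. It exists by convexity and Fatou's lemma. By the triangle inequality, $v_j$ is a $\Lambda_1$-minimizer of $J_{A_j}$ in $B_1$. The function $(|D^sv_j|-1)_+^p$ is $\sigma$-integrable on $B_1\times B_1$. Therefore $v_j\in W^{s',p}(B_1)$ for $n/p<s'<s$, and $v_j$ is continuous in $B_1$. Comparison with $u_j$ gives
\begin{equation}\label{limsup}
\limsup_{j\to\infty}\big(J_{A_j}(v_j;B_1)+\Lambda_1\|v_j-u_j\|_{L^1(B_1)}\big)\le J_A(u;B_1).
\end{equation}

Let $v$ be the weak$^*$ limit of a subsequence of $\{v_j\}$. Then $v=u$ outside $B_1$. For $\delta>0$ set $A^\delta(t)=A((t-\delta)_+)$, so that $A^\delta\le A_j$ for large $j$. By the lemmas of Mazur and Fatou, $J_{A^\delta}(\cdot\,;B_1)$ is lower semicontinuous along this subsequence. Using \eqref{limsup}, letting $\delta\to0$, and then applying \eqref{min}, we obtain
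$$
J_A(v;B_1)+\Lambda_1\|v-u\|_{L^1(B_1)}\le J_A(u;B_1)\le J_A(v;B_1)+\Lambda\|v-u\|_{L^1(B_1)} .
$$
Hence $v=u$.
\end{proof}

For a measurable function $U$ on $\rn$ and $\tau\ge0$, define
$$
N_\tau^\pm(U)=\nu\big(\{z\in\rn:\ \pm U(z)>\tau|z|^s\}\big).
$$
By \eqref{m} and Tonelli's theorem,
\begin{equation}\label{layers}
\int_{\rn}a\left(\frac{U_\pm(z)}{|z|^s}\right)d\nu=\int_{[0,\infty)}N^\pm_\tau(U)\,dm(\tau).
\end{equation}

\begin{lemma}\label{L:point}
Let $A$ be regular, and let $v$ be a $\Lambda$-minimizer of $J_A$ in $B_1$ which is continuous in $B_1$ and bounded in $\rn$. Let $\bar x\in B_1$ and $U(z)=v(\bar x+z)-v(\bar x)$. If $U(z)\le K|z|$ for some $K\geq 0$ and all $z$, then
$$
\int N^-_\tau(U)\,dm(\tau)\le\frac\Lambda2+\int N^+_\tau(U)\,dm(\tau)<\infty .
$$
\end{lemma}

\begin{proof}
Let $A=0$ on $[0,\delta]$. The function $a(U_+(z)/|z|^s)$ is bounded and vanishes near the origin. So the right-hand side is finite, by \eqref{layers}.

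Take $\rho>0$ so small that $B_\rho(\bar x)\Subset B_1$ and $(K+1)(2\rho)^{1-s}\le\delta$. For $0<\eta<\rho/2$, set
$$
\phi(x)=v(\bar x)-\eta+(K+1)|x-\bar x|,\qquad \tilde v=\min\{v,\phi\},\qquad w=v-\tilde v .
$$
Then $0\le w\le\eta$, $w=0$ outside $B_\eta(\bar x)$, and $\int w\,dx>0$.

If $x,y\in B_\rho(\bar x)$ and $w(x)>w(y)$, then $D^sv\ge D^s\tilde v\ge D^s\phi\ge-\delta$ at $(x,y)$. Since $A$ is non-decreasing on $[-\delta,\infty)$, it follows that $A(D^sv)\ge A(D^s\tilde v)$. For the pairs with one point outside $B_\rho(\bar x)$ we use the convexity of $A$. Together with \eqref{min}, this gives
$$
2\int w(x)\int_{|y-\bar x|\ge\rho}a\left(\frac{\tilde v(x)-v(y)}{|x-y|^s}\right)\frac{dy}{|x-y|^{n+s}}\,dx\le\Lambda\int w\,dx .
$$
Divide by $\int w\,dx$ and let $\eta\to0$. By the continuity of $a$ and $v$, and dominated convergence,
$$
\int_{|z|\ge\rho}a\big(-U(z)/|z|^s\big)\,d\nu\le\Lambda/2 .
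$$
It remains to let $\rho\to0$ and use \eqref{layers}.
\end{proof}

\section{A comparison of level sets}\label{S:levels}

This section contains the main step, and no Young function appears in it. All constants depend only on $n$ and $s$.

We use a modulus of continuity that behaves like $t^s$ at very small scales, and like a small multiple of $\log t$ at larger ones. Let
$$
\kappa=\frac{s^2(1-s)}n,\qquad \beta(\xi)=(1+\xi^\kappa)^{-s/\kappa},\qquad c_\kappa=2^{-s/\kappa}.
$$
Given $\mu_0,r_0\in(0,1]$, define
\begin{equation}\label{omega}
\omega(t)=\mu_0\int_0^{t/r_0}\xi^{s-1}\beta(\xi)\,d\xi,\qquad \vartheta(t)=\min\{t/r_0,1\}.
\end{equation}
The function $t^{1-s}\omega'(t)=\mu_0r_0^{-s}\beta(t/r_0)$ is decreasing, and
\begin{equation}\label{omegabounds}
c_\kappa\mu_0\,\vartheta(t)^s\le t\,\omega'(t)\le\mu_0\,\vartheta(t)^s .
\end{equation}
For $r\in(0,1]$, set
\begin{equation}\label{params}
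P=\omega'(r),\qquad \mu=rP,\qquad \ell=r^{1-s}P .
\end{equation}
Note that $\mu\le\mu_0\le1$, $\ell\le P$ and $r\le\vartheta(r)$.

\begin{proposition}\label{P:levels}
There exist constants $c_0,C_0>0$ and $\ell_0\ge8$ with the following property. Let $r\in(0,1]$ be such that $\ell\ge\ell_0$, and let $e,b\in\rn$ satisfy $|e|=1$ and $|b|\le16$. Let $U,V$ be measurable functions on $\rn$ such that $U(0)=V(0)=0$, $U\le2$, and
\begin{equation}\label{H}
U(z)-V(z')\le\omega(|re+z-z'|)-\omega(r)+b\cdot z+32|z|^2\quad\text{for all $z,z'\in\rn$.}
\end{equation}
Then there is $\lambda\in[\frac12,2]$ such that, for every $\tau>0$,
\begin{equation}\label{levels}
N^+_\tau(U)+\lambda^sN^-_\tau(V)+g(\tau)\le N^-_\tau(U)+\lambda^sN^+_\tau(V),
\end{equation}
where
$$
g(\tau)=\begin{cases}c_0\,\tau/\mu-C_0\,\mu^{-s}&\text{if $\tau\le\ell/8$,}\\ 0&\text{if $\tau>\ell/8$.}\end{cases}
$$
\end{proposition}

\begin{proof}
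We shall increase $\ell_0$ finitely many times, and no other constant will depend on it. In particular, $P$ is large and $r\le\mu$.

\smallskip\noindent
\emph{Step 1: concavity.} Since $t^{1-s}\omega'(t)$ is decreasing,
\begin{equation}\label{power}
\omega(t)-\omega(r)\le\frac\ell s\,(t^s-r^s)\quad\text{for $t\ge0$.}
\end{equation}
Let $\alpha=(1-s)/16$. By \eqref{power} and Taylor's formula,
\begin{equation}\label{taylor}
\omega(r+t)-\omega(r)\le Pt-\frac{2\alpha P}r\,t^2\quad\text{for $|t|\le r$.}
\end{equation}
Write $\Xi(\zeta)=\omega(|re+\zeta|)-\omega(r)$. The number $t=|re+\zeta|-r$ satisfies $|t|\le|\zeta|$ and $t=e\cdot\zeta+(|\zeta|^2-t^2)/(2r)$. As $\omega$ is concave,
\begin{equation}\label{Xi1}
\Xi(\zeta)\le\min\Big\{P|\zeta|,\ Pe\cdot\zeta+\frac P{2r}|\zeta|^2\Big\}\quad\text{for $\zeta\in\rn$.}
\end{equation}
Suppose that $\zeta=\pm\rho\theta$, with $0\le\rho\le r$, $|\theta|=1$ and $|\theta-e|\le\alpha$. Then $|t|\ge(1-\alpha)\rho$. Since $(1+4\alpha)(1-\alpha)^2\ge1+\alpha$, inequality \eqref{taylor} gives
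\begin{equation}\label{Xi2}
\Xi(\zeta)\le Pe\cdot\zeta-\frac{\alpha P}{2r}|\zeta|^2\quad\text{for such $\zeta$.}
\end{equation}
Choosing $z'=0$ or $z=0$ in \eqref{H}, we also record that
\begin{equation}\label{single}
U(z)\le\Xi(z)+b\cdot z+32|z|^2,\qquad V(z)\ge-\Xi(-z).
\end{equation}

\smallskip\noindent
\emph{Step 2: matching the gradients.} The barriers in \eqref{single} have gradients $q=Pe+b$ and $Pe$ at the origin. Let $\hat q=q/|q|$ and $\lambda=(|q|/P)^{1/(1-s)}$. Choose a rotation $O$ with $O\hat q=e$ and $\|O-I\|=|\hat q-e|$, and set $\mathcal R=\lambda O$. Then
$$
|\hat q-e|+|\lambda-1|+\|\mathcal R-I\|\le C/P,\qquad \lambda^{-s}Pe\cdot\mathcal Rz=q\cdot z .
$$
Define $W(z)=\lambda^{-s}V(\mathcal Rz)$. The inequalities $\pm W(z)>\tau|z|^s$ and $\pm V(\mathcal Rz)>\tau|\mathcal Rz|^s$ are equivalent. Hence
\begin{equation}\label{NW}
N^\pm_\tau(W)=\lambda^sN^\pm_\tau(V).
\end{equation}
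Let $P'=P+48$. By \eqref{Xi1}, \eqref{single} and the bound $U\le2$,
\begin{equation}\label{P1}
U(z)\le P'|z|\quad\text{and}\quad -W(z)\le P'|z|\quad\text{for $z\in\rn$.}
\end{equation}
Set $\chi(z)=|z|^2/(r+|z|)$. We claim that, for $|z|,|z'|\le\mu$,
\begin{equation}\label{P2}
U(z)-W(z')\le q\cdot(z-z')+\frac Pr|z-z'|^2+C_1\big(\chi(z)+\chi(z')\big).
\end{equation}
Let $U_0(z)=U(z)-q\cdot z$ and $V_0(z)=V(z)-Pe\cdot z$. By \eqref{H} and \eqref{Xi1},
$$
U_0(z)-V_0(z')\le\frac P{2r}|z-z'|^2+32|z|^2 .
$$
Using this inequality for $|z|\le r$, and the linear bounds for $|z|>r$, we find that $U_0\le CP\chi$ and $-V_0\le CP\chi$ in $\rn$. Let $k=\min\{1,\lambda^{-s}\}$. Both $1-k$ and $\lambda^{-s}-k$ belong to $[0,C/P]$. Therefore
\begin{align*}
U(z)-W(z')-q\cdot(z-z')&=k\big(U_0(z)-V_0(\mathcal Rz')\big)+(1-k)U_0(z)-(\lambda^{-s}-k)V_0(\mathcal Rz')\\
&\le\frac Pr|z-z'|^2+\frac{C|z'|^2}{Pr}+32|z|^2+C\big(\chi(z)+\chi(z')\big).
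\end{align*}
Since $Pr=\mu\le1$, and $|z|^2/\mu\le2\chi(z)$ for $|z|\le\mu$, inequality \eqref{P2} follows.

\smallskip\noindent
\emph{Step 3: transport of the level sets.} Let $C_2=20C_1/(1-s)$, and define
$$
T(z)=z+t(z)\,\hat q,\qquad t(z)=\frac{C_2}P\,\chi(z).
$$
Both $|\nabla\chi(z)|$ and $\chi(z)/|z|$ are at most $\min\{2|z|/r,1\}$. Thus, for large $P$, the map $T$ is a $C^1$-diffeomorphism of $\rn$ with $|T(z)|\le\frac54|z|$, and
$$
\frac{\det\nabla T(z)}{|T(z)|^{n+s}}\ge\frac1{|z|^{n+s}}\Big(1-\frac CP\min\{|z|/r,1\}\Big).
$$
We have $\int\min\{|z|/r,1\}\,d\nu=Cr^{-s}$ and $r^{-s}/P=r^{1-s}/\mu\le\mu^{-s}$. Consequently,
\begin{equation}\label{distortion}
\nu(E)\le\nu(T(E))+C\mu^{-s}\quad\text{for every measurable set $E$.}
\end{equation}

Fix $\tau>0$, and let $S=\{z:U(z)>\tau|z|^s\}$ and $S'=\{z:W(z)>\tau|z|^s\}$. By the concavity of the power $s$,
\begin{equation}\label{cost}
\tau|T(z)|^s\le\tau|z|^s+sP't(z)\quad\text{whenever $\tau|z|^s<P'|z|$.}
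\end{equation}
By \eqref{P1}, this applies to every $z\in S$. Let $c_1=\min\{\frac12,\frac{1-s}{4C_2}\}$, and suppose that $z\in S$ and $|z|\le c_1\mu$. Then $t(z)\le\frac{1-s}4r$ and $\chi(T(z))\le4\chi(z)$. Hence \eqref{P2} yields
$$
W(T(z))\ge U(z)+\Big(|q|-\frac{1-s}2P\Big)t(z)\ge U(z)+sP't(z)>\tau|T(z)|^s
$$
for large $P$. Thus $T(S\cap B_{c_1\mu})\subset S'$. Also, $\nu(\rn\setminus B_{c_1\mu})=C\mu^{-s}$.

Call a measurable set $G$ \emph{admissible} if $G\cap S=\emptyset$ and $T(G)\subset S'$. For such a set, \eqref{distortion} with $E=(S\cap B_{c_1\mu})\cup G$ gives
$$
N^+_\tau(U)+\nu(G)\le N^+_\tau(W)+C\mu^{-s}.
$$
So far this step has used only \eqref{P1} and \eqref{P2}. These also hold with $U(z)$ and $W(z)$ replaced by $-W(-z)$ and $-U(-z)$. Taking $G=\emptyset$ for this pair, we get $N^-_\tau(W)\le N^-_\tau(U)+C\mu^{-s}$. Adding the two inequalities, we conclude that
\begin{equation}\label{master}
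N^+_\tau(U)+N^-_\tau(W)+\nu(G)\le N^-_\tau(U)+N^+_\tau(W)+C_0\mu^{-s}
\end{equation}
for every admissible $G$. In view of \eqref{NW}, it remains to find large admissible sets.

\smallskip\noindent
\emph{Step 4: low levels.} Assume that $\tau\le\ell/8$. Let $\mathcal K$ be the convex cone of the points $\rho\theta$ with $\rho>0$, $|\theta|=1$ and $|\theta-\hat q|\le\alpha/2$. Define
$$
G=\Big\{z\in\mathcal K:\ |z|\le\frac r2,\ \ \tau|z|^s<q\cdot z\le\tau|z|^s+\frac{\alpha P}{4r}|z|^2\Big\}.
$$
Let $z\in G$. For large $P$, inequalities \eqref{single} and \eqref{Xi2} give $U(z)\le q\cdot z-\frac{\alpha P}{4r}|z|^2\le\tau|z|^s$. So $z\notin S$. Moreover, $T(z)\in\mathcal K$ and $|\mathcal RT(z)|\le r$. By \eqref{single}, \eqref{Xi2} and \eqref{cost},
$$
W(T(z))\ge q\cdot T(z)=q\cdot z+|q|\,t(z)>\tau|z|^s+sP't(z)\ge\tau|T(z)|^s .
$$
Thus $G$ is admissible.

For a unit vector $\theta\in\mathcal K$, we have $P/2\le q\cdot\theta\le2P$. Let $\rho_\theta=(\tau/(q\cdot\theta))^{1/(1-s)}$, so that $\rho_\theta\le r/4$. If $\rho>\rho_\theta$, then
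$$
0<\rho\,q\cdot\theta-\tau\rho^s\le2P(\rho-\rho_\theta).
$$
Hence $\rho\theta\in G$ for $\rho_\theta<\rho<\rho_\theta+\alpha\rho_\theta^2/(8r)$. The integral of $\rho^{-1-s}$ over this interval is at least $c\rho_\theta^{1-s}/r\ge c\tau/(2\mu)$. Integration in $\theta$ gives $\nu(G)\ge c_0\tau/\mu$. When $n=1$, the cone consists of a single ray and the same conclusion holds. By \eqref{master}, inequality \eqref{levels} holds for $\tau\le\ell/8$.

\smallskip\noindent
\emph{Step 5: high levels.} We claim that there is $c_2\in(0,\frac12)$ such that
\begin{equation}\label{gap}
\omega(r+\rho)-\omega(r)\le\frac\ell s\,\rho^s\big(1-2c_2\,\vartheta(r+\rho)^\kappa\big)\quad\text{for $\rho>0$.}
\end{equation}
The left-hand side equals $\int_0^\rho\omega'(r+h)\,dh$, and $\omega'(r+h)\le\ell(r+h)^{s-1}\le\ell h^{s-1}$. If $\rho\le4r$, then $r+h\ge\frac54h$, and \eqref{gap} follows. If $\rho>4r$, let $\xi=\rho/(4r_0)$. For $\rho/2\le h\le\rho$ we have
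$$
\omega'(r+h)\le\ell h^{s-1}\frac{\beta(2\xi)}{\beta(\xi)},\qquad
\frac{\beta(2\xi)}{\beta(\xi)}=\Big(1+\frac{(2^\kappa-1)\xi^\kappa}{1+\xi^\kappa}\Big)^{-s/\kappa}\le1-c\min\{\xi,1\}^\kappa .
$$
Since $\min\{\xi,1\}\ge\vartheta(r+\rho)/5$, inequality \eqref{gap} follows again.

Let $\rho=|z|$. By \eqref{single}, $-V(z)\le\omega(r+\rho)-\omega(r)$. Moreover,
$$
U(z)\le\omega(r+\rho)-\omega(r)+48\,\rho^s\vartheta(\rho)^\kappa .
$$
For $\rho\le1$ this is a consequence of \eqref{single}, since $\rho^{1-s}\le\vartheta(\rho)^\kappa$. For $\rho>1$ it holds because $U\le2$. If $c_2\ell_0\ge48$, we deduce from \eqref{gap} that
$$
\max\{U(z),-V(z)\}\le\tau^*|z|^s,\qquad\text{where}\quad\tau^*=\frac\ell s\big(1-c_2\vartheta(r)^\kappa\big).
$$
Hence $N^+_\tau(U)=N^-_\tau(V)=0$ for $\tau\ge\tau^*$, and \eqref{levels} holds for these levels.

\smallskip\noindent
\emph{Step 6: intermediate levels.} Finally, let $\ell/8<\tau<\tau^*$. Set
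$$
\rho_*=\min\big\{r,(\tau/P)^{1/(1-s)}\big\},\qquad\varepsilon=c_3\,\vartheta(r)^{\kappa/s},
$$
where $c_3$ is a small constant to be fixed. We have $8^{-1/(1-s)}r\le\rho_*\le r$. Since $r\le\vartheta(r)$ and $\kappa/s\le1-s$, we also have $P\varepsilon\ge c_3\ell$. Therefore any quantity of the form $C/P$ is at most $\varepsilon$, if $\ell_0$ is large.

Let $G$ be the ball of radius $\varepsilon\rho_*$ centred at $(1-3\varepsilon)\rho_*e$. By \eqref{P1}, every $z\in S$ satisfies $|z|>(\tau/P')^{1/(1-s)}\ge(1-C/P)\rho_*$. Hence $G\cap S=\emptyset$.

Let $z\in G$ and $\zeta=\mathcal RT(z)$. Then $|\zeta-z|\le C\rho_*/P\le\varepsilon\rho_*$. Thus $|\zeta|<\rho_*$ and $|re-\zeta|\le r-(1-5\varepsilon)\rho_*$. By \eqref{single},
$$
V(\zeta)\ge\omega(r)-\omega\big(r-(1-5\varepsilon)\rho_*\big).
$$
If $\tau\le\ell$, then $\tau\rho_*^s=P\rho_*$, and for small $c_3$ inequality \eqref{taylor} gives
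$$
V(\zeta)\ge(1-5\varepsilon)P\rho_*\Big(1+2\alpha(1-5\varepsilon)\frac{\rho_*}r\Big)\ge\tau\rho_*^s .
$$
If $\tau>\ell$, then $\rho_*=r$. Provided that $(5c_3)^s\le c_2$, inequality \eqref{power} gives
$$
V(\zeta)\ge\frac\ell s\,r^s\big(1-(5\varepsilon)^s\big)\ge\tau^*r^s\ge\tau\rho_*^s .
$$
In both cases $V(\zeta)>\tau|\zeta|^s$, that is, $T(z)\in S'$. So $G$ is admissible.

Since $n\kappa/s=s(1-s)$, $r^{-s}=\ell/\mu$ and $\mu\le\vartheta(r)^s$, we have
$$
\nu(G)\ge c\,\varepsilon^nr^{-s}=c\,c_3^n\,\vartheta(r)^{s(1-s)}\frac\ell\mu\ge c\,c_3^n\,\ell\,\mu^{-s}.
$$
If $\ell_0$ is large, then $\nu(G)\ge C_0\mu^{-s}$, and \eqref{levels} follows from \eqref{master}.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

Theorem \ref{T:bounded} was proved in Section \ref{S:bounded}. We now combine Sections \ref{S:approx} and \ref{S:levels}.

\begin{proof}[Proof of Theorem \ref{T:estimate}]
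By \eqref{scaling}, it suffices to prove \eqref{estimate} for $x_0=0$ and $R=M=L=1$. The bound is continuous in $\Lambda$, $a(t_0)$ and $a(t_1)$, and a bound for $[\,\cdot\,]_{s,B_{1/2}}$ passes to weak$^*$ limits. By Lemma \ref{L:approx}, it is therefore enough to prove \eqref{estimate} when $A$ is regular and $u$ is a $\Lambda$-minimizer in $B_1$, continuous in $B_1$, with $|u|\le1$ everywhere.

Let $c_0,C_0,\ell_0$ be the constants of Proposition \ref{P:levels}, and set $\Delta=a(t_1)-a(t_0)$ and $c_4=\min\{1,c_0/(2C_0+3)\}$. In \eqref{omega}, choose
$$
\mu_0=\Big(\frac{c_4}\Gamma\Big)^{\frac1{1-s}},\qquad r_0=r_1e^{-\frac2{c_\kappa\mu_0}},\qquad\text{where}\quad r_1=\Big(\frac{c_\kappa\mu_0}{\ell_0+8t_1}\Big)^{\frac1s}\le\frac18 .
$$
By \eqref{omegabounds},
\begin{equation}\label{choice}
\omega(r_1)\ge2,\qquad r^{1-s}\omega'(r)\ge\ell_0+8t_1\quad\text{for $0<r\le r_1$.}
\end{equation}
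Furthermore,
$$
\omega(t)\le\frac{\mu_0}{s\,r_0^s}\,t^s=\frac{\ell_0+8t_1}{s\,c_\kappa}\,e^{\frac{2s}{c_\kappa\mu_0}}\,t^s\le(1+t_1)\exp\big(C\,\Gamma^{\frac1{1-s}}\big)\,t^s .
$$
So it suffices to show that $u(x_1)-u(y)\le\omega(|x_1-y|)$ for all $x_1,y\in B_{1/2}$.

Suppose that this fails for some $x_1$ and $y$. Then the function
$$
\Phi(x,y)=u(x)-u(y)-\omega(|x-y|)-32|x-x_1|^2
$$
has a positive supremum on $\rn\times\rn$. Where $\Phi>0$, we have $|x-x_1|<1/4$ and $0<|x-y|<r_1$, so that $x,y\in B_{7/8}$. Hence the supremum is attained at some point $(\bar x,\bar y)$. Write $\bar x-\bar y=re$, with $|e|=1$ and $0<r<r_1$, and define
$$
U(z)=u(\bar x+z)-u(\bar x),\qquad V(z)=u(\bar y+z)-u(\bar y),\qquad b=64(\bar x-x_1).
$$
The inequality $\Phi(\bar x+z,\bar y+z')\le\Phi(\bar x,\bar y)$ is \eqref{H}. By \eqref{choice}, Proposition \ref{P:levels} applies, and $t_1\le\ell/8$.

As seen in its proof, $U(z)\le P'|z|$ and $-V(z)\le P|z|$. So Lemma \ref{L:point} applies to $u$ at $\bar x$ and to $-u$ at $\bar y$. In particular, the four functions $N_\tau^\pm(U)$ and $N_\tau^\pm(V)$ are $m$-integrable. The measure $m$ does not charge $0$, since $A$ is regular. Integrating \eqref{levels} with respect to $m$, we get
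\begin{equation}\label{upper}
\int g\,dm\le(1+\lambda^s)\frac\Lambda2\le2\Lambda .
\end{equation}

On the other hand, $\mu^{s-1}\ge\Gamma/c_4$ and $t_0\Gamma\ge(a(t_1)+\Lambda)/\Delta\ge1$. Thus, for $t_0\le\tau\le\ell/8$,
$$
g(\tau)\ge\mu^{-s}\Big(\frac{c_0}{c_4}\,t_0\Gamma-C_0\Big)\ge(C_0+3)\,\mu^{-s}\,\frac{a(t_1)+\Lambda}\Delta .
$$
In particular $g\ge0$ on $[t_0,\infty)$, whereas $g\ge-C_0\mu^{-s}$ on $(0,t_0)$. Since $m([t_0,t_1))=\Delta$ and $m([0,t_0))=a(t_0)$,
$$
\int g\,dm\ge\mu^{-s}\big((C_0+3)(a(t_1)+\Lambda)-C_0\,a(t_0)\big)\ge3(a(t_1)+\Lambda)>2\Lambda .
$$
This contradicts \eqref{upper}, and \eqref{estimate} is proved.

To deduce \eqref{universal}, take $t_0=L$ and any $t_1$ with $a(t_1)>2a(L)+\Lambda R^s$. Then $t_1>L$ and $a(t_1)-a(t_0)>\frac12(a(t_1)+\Lambda R^s)$. Hence $\Gamma\le3$.
\end{proof}

The necessity statements use the following well-known fact; see \cite{CRS} for half-spaces, and \cite{Pag} for the calibration argument.

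\begin{lemma}\label{L:monotone}
Let $A(t)=t$. Let $u(x)=h(x\cdot e)$, where $|e|=1$ and $h$ is either the characteristic function of $(0,\infty)$, or a bounded, non-decreasing Lipschitz function. Then $u$ is a local minimizer of $J_A$ in $\rn$.
\end{lemma}

\begin{proof}
Since $s<1$, we have $J_A(u;B)<\infty$ for every ball $B$. Let $v=u+\varphi$, where $\varphi\in L^1(B)$ vanishes outside $B$. Then
$$
|D^sv|\ge|D^su|+{\rm sign}((x-y)\cdot e)\,D^s\varphi .
$$
The last term is $\sigma$-integrable on $\{|x-y|>\varepsilon\}$, and its integral vanishes because ${\rm sign}(z\cdot e)$ is odd. Integrate over $Q(B)\cap\{|x-y|>\varepsilon\}$, and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cont}]
Assume (i). We may suppose that $A$ is finite-valued. Let $u$ be as in (ii). By \eqref{scaling}, it suffices to show that $u\in C^{0,s}(B_{1/4})$ when $B_2\Subset\Omega$. By Theorem \ref{T:bounded} and Lemma \ref{L:trunc}, $u$ agrees a.e.\ in $B_2$ with a bounded $\Lambda'$-minimizer in $B_1$. Since $A$ is not linear, there are $0<t_0<t_1$ with $a(t_0)<a(t_1)$. Theorem \ref{T:estimate}, with $R=1/2$, now gives (ii).

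Statement (ii) implies (iii), since bounded functions satisfy \eqref{tail}. If $A$ is linear, the characteristic function of a half-space is a local minimizer by Lemma \ref{L:monotone}. Thus (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:liouville}]
Assume that $A$ is not linear on any interval $[0,\delta]$, and let $u$ be a bounded local minimizer in $\rn$. For each $\delta>0$ there are $0<t_0<t_1\le\delta$ with $a(t_0)<a(t_1)$. Letting $R\to\infty$ in \eqref{estimate}, we obtain $[u]_{s,\rn}\le e^C\delta$. Hence $u$ is constant.

Conversely, suppose that $A(t)=ct$ on $[0,\delta]$, with $c\ge0$. Then $A(t)\ge ct$ for all $t\ge0$. Let $|e|=1$. The function $u(x)=\delta\min\{(x\cdot e)_+,1\}$ satisfies $|D^su|\le\delta$. By Lemma \ref{L:monotone}, for every $v$ that agrees with $u$ outside a ball $B$,
$$
J_A(u;B)=c\iint_{Q(B)}|D^su|\,d\sigma\le c\iint_{Q(B)}|D^sv|\,d\sigma\le J_A(v;B).
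$$
So $u$ is a bounded, non-constant local minimizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gradient}]
We use the De Giorgi--Nash estimate for linear nonlocal equations \cite{Kas,Coz}, in the following form. Let $K$ be measurable and symmetric, with $1/N\le K\le N$. Let $w\in W^{s,2}(\rn)\cap L^\infty(\rn)$ and $f\in L^\infty(B_1)$ satisfy
\begin{equation}\label{linear}
\iint K\,D^sw\,D^s\varphi\,d\sigma=\int f\varphi\,dx\quad\text{for every $\varphi\in C_c^\infty(B_1)$.}
\end{equation}
Then $\|w\|_{C^{0,\gamma}(B_{1/2})}\le C(\|w\|_{L^\infty(\rn)}+\|f\|_{L^\infty(B_1)})$, where $\gamma\in(0,1)$ and $C$ depend only on $n,s,N$.

By Theorem \ref{T:cont} and the boundedness of $u$, there is $L$ such that $|D^su|\le L$ on $\Omega'\times\rn$. This bound and the function $A$ are unchanged by the rescaling $u\mapsto R^{-s}u(x_0+R\,\cdot)$. So we may assume that $B_5\subset\Omega'$. On $[-L,L]$ the function $A''$ lies between two positive constants. Hence $D^su\in L^2(Q(B_4),\sigma)$, and differentiation of the energy gives $\iint a(D^su)D^s\varphi\,d\sigma=0$ for $\varphi\in C_c^\infty(B_4)$.

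Let $\eta\in C_c^\infty(B_1)$ be even, with $0\le\eta\le1$ and $\eta=1$ near the origin. The last equation can be written as
$$
\iint\eta(x-y)\,a(D^su)\,D^s\varphi\,d\sigma=\int F(x,u(x))\,\varphi\,dx,
$$
where
$$
F(x,t)=-2\int_{\rn}(1-\eta(x-y))\,a\left(\frac{t-u(y)}{|x-y|^s}\right)\frac{dy}{|x-y|^{n+s}}
$$
is Lipschitz continuous in $(x,t)$ for bounded $t$.

Let $|h|\le1$ and $u_h=u(\cdot+h)-u$. Fix $\zeta\in C_c^\infty(B_3)$ with $\zeta=1$ on $B_2$, and set $w=\zeta u_h$. Define $K=1$ outside $B_3\times B_3$, and
$$
K=\eta(x-y)\int_0^1A''(D^su+tD^su_h)\,dt+1-\eta(x-y)\quad\text{in $B_3\times B_3$.}
$$
This kernel is symmetric, and is bounded above and below by positive constants depending only on $A$ and $L$. Testing the equation with $\varphi(\cdot-h)-\varphi$, we obtain \eqref{linear}, with
$$
f(x)=F(x+h,u(x+h))-F(x,u(x))+2\int_{\rn}(1-\eta(x-y))\frac{w(x)-w(y)}{|x-y|^{n+2s}}\,dy .
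$$
Therefore
$$
\|u_h\|_{C^{0,\gamma}(B_{1/2})}\le C\big(|h|+\|u_h\|_{L^\infty(B_3)}\big),
$$
where $\gamma$ depends only on $n,s,A,L$. By \cite[Lemma 5.6]{CC}, this estimate improves $C^{0,\theta}_{\rm loc}(\Omega')$ to $C^{0,\theta+\gamma}_{\rm loc}(\Omega')$ if $\theta+\gamma<1$, and to $C^{0,1}_{\rm loc}(\Omega')$ if $\theta+\gamma>1$. The value $\theta+\gamma=1$ is avoided by slightly decreasing $\theta$. Starting from $\theta=s$, we reach Lipschitz continuity in finitely many steps. One more application of the estimate gives $u\in C^{1,\gamma}_{\rm loc}(\Omega')$.
\end{proof}

\end{document}
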